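\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\veps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remarks}

\title{On Fauck's theorem about infinitely many fillable contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fauck showed that a manifold with a suitably fillable, asymptotically finitely generated contact structure has infinitely many exactly fillable contact structures. We give a short proof of this theorem in its full generality. Hamiltonians are extended over the connecting handle by a single formula, a smoothed minimum, and the required classes in the Symplectic Homology of Brieskorn spheres are found by counting generators. The proof needs only the classical properties of Symplectic Homology, and it does not assume the invariance under handle attachment.
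\end{abstract}

\section{Introduction}
\subsection{Main results}

Throughout, $(\Sigma,\xi)$ is a closed connected cooriented contact manifold of dimension $2n-1\geq5$. An exact filling is a Liouville domain $(V,\lambda)$ with contact boundary $(\Sigma,\xi)$. We call $V$ \emph{graded} if $\pi_1(\Sigma)\to\pi_1(V)$ is injective and the Conley-Zehnder index $\mu_{CZ}$ of contractible orbits is well-defined, i.e.\ $c_1(TV)$ vanishes on spheres. The Symplectic Homology $SH_\ast(V)$ is always generated by contractible orbits, and all (co)homology has coefficients in $\Z_2$. Contact structures are \emph{formally homotopic} if they are homotopic as almost contact structures.

Let $\varphi^t$ be the Reeb flow of a contact form. A \emph{Morse-Bott family} of period $L$ is a component $\cN$ of the fixed point set of $\varphi^L$ which is a submanifold with $T\cN=\ker(D\varphi^L-\mathrm{id})$. A critical point of index $i$ of a Morse function on $\cN$ is given the \emph{degree} $\sigma(\cN)+i$, where
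\[\sigma(\cN):=\mu_{CZ}(\cN)-\tfrac12\dim\cN+\tfrac12 .\]
Following Fauck \cite{Fauck}, $\xi=\ker\alpha$ is \emph{asymptotically finitely generated (a.f.g.) in degree $k$ with bound $b$} if there are contact forms $\alpha_l=e^{f_l}\alpha$ and numbers $\mathfrak a_l$ with two properties:
\begin{itemize}
\item the functions $\log\mathfrak a_l-f_l$ increase pointwise to $\infty$;
\item the contractible Reeb orbits of $\alpha_l$ with period at most $\mathfrak a_l$ form Morse-Bott families, and some Morse function on these has at most $b$ critical points of degree $k$.
\end{itemize}
Our aim is a short proof of the main theorem of \cite{Fauck}.

\begin{theorem}[Fauck]\label{main}
Let $(\Sigma,\xi)$, $\dim\Sigma\geq5$, have a graded exact filling $V$, and let $\xi$ be a.f.g.\ in some degree. Then there are infinitely many exactly fillable contact structures on $\Sigma$, no two of which are contactomorphic. For $\dim\Sigma=4m+1$ they can be taken formally homotopic to $\xi$.
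\end{theorem}

\begin{remark}~
\begin{itemize}
\item The case $\Sigma=S^{4m+1}$ is due to Ustilovsky \cite{Usti}. Van Koert \cite{vK} used connected sums with Brieskorn spheres under an index positivity assumption. Lazarev \cite{Laz} treated Weinstein fillable manifolds with $c_1=0$ by means of flexible fillings. The only proof known to us that covers all of Thm.~\ref{main} is the original one.
\item We keep Fauck's plan. One adds Brieskorn spheres repeatedly, and compares an upper bound for all fillings with a lower bound for the obvious filling. The simplification lies in the proofs of these bounds (see \ref{structure}).
\end{itemize}
\end{remark}

We say that $\xi$ is \emph{strictly a.f.g.} if the $\alpha_l$ can be chosen such that none of the families above is all of $\Sigma$. This costs nothing.

\begin{lemma}\label{strict}
If $\xi$ has a graded filling and is a.f.g.\ in some degree, then it is strictly a.f.g.\ in some, possibly different, degree.
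\end{lemma}

We measure a graded filling $X$ by its \emph{excess}
\[e_k(X):=\rk SH_k(X)-\rk H^{n-k}(X)\ \in\Z\cup\{\infty\}.\]
The theorem follows from three properties of this number.

\begin{proposition}\label{bound}
If $\xi$ is strictly a.f.g.\ in degree $k$ with bound $b$, then $e_k(X)\leq b$ for every graded filling $X$.
\end{proposition}

\begin{proposition}\label{sum}
Let $V$ be a graded filling and let $W$ be the Milnor fibre of a Brieskorn sphere, both of dimension $2n$. Assume that $\partial V$ and $\partial W$ are strictly a.f.g.\ in degree $k$. Then the boundary connected sum $V\natural W$ is graded, and
\begin{itemize}
\item[(a)] its boundary is strictly a.f.g.\ in degree $k$,
\item[(b)] $e_k(V\natural W)\geq e_k(V)+e_k(W)$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{spheres}
For all $n\geq3$ and $k\in\Z$ there is a Brieskorn homotopy sphere of dimension $2n-1$ which is strictly a.f.g.\ in degree $k$ and whose Milnor fibre $W$ has $e_k(W)\geq1$.
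\end{proposition}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{main}}}]
Choose $k$ by Lem.~\ref{strict} and $W$ by Prop.~\ref{spheres}. Put $V_0=V$ and $V_{N+1}=V_N\natural W$. Let $s_N$ be the supremum of $e_k$ over all graded fillings of $\partial V_N$. It depends only on the contactomorphism type of $\partial V_N$.\footnote{Coorientations play no role, since replacing $\lambda$ by $-\lambda$ and reversing all loops preserves $SH_\ast$.} The three propositions give
\[e_k(V)+N\leq s_N<\infty .\]
So every infinite subsequence of $(\partial V_N)$ contains infinitely many contactomorphism types.

The group of homotopy $(2n-1)$-spheres is finite \cite{KM}. Hence the connected sum of some number $N_0\geq1$ of copies of $\partial W$ is diffeomorphic to $S^{2n-1}$, and $\partial V_N$ is diffeomorphic to $\Sigma$ whenever $N_0\mid N$. Almost contact structures on $S^{2n-1}$ are classified by $\pi_{2n-1}(SO(2n)/U(n))$. Connected sum corresponds to addition, and adding a sphere of class zero does not change a formal homotopy class \cite{Mor,Gei}. For $2n-1=4m+1$ this group is finite. After replacing $N_0$ by a multiple, the contact structures with $N_0\mid N$ are therefore formally homotopic to $\xi$.
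\end{proof}

\subsection{Structure of the paper}\label{structure}

Section~\ref{secSH} lists the classical facts that we use and deduces Prop.~\ref{bound} from Viterbo's transfer map. In \cite{Fauck} this bound requires a construction of $SH$ with varying contact boundaries, a new maximum principle for it, and the invariance of positive Symplectic Homology. We need none of these.

Section~\ref{secHandle} proves Prop.~\ref{sum}. Part (b) is a weak form of Cieliebak's theorem \cite{Cie}. The Lyapunov function $qp$ and the index argument come from that paper, and the observation that one should allow many new orbits of high index is Fauck's (see also \cite{Bro}). We replace the ever thinner handles and the two-step interpolation of \cite{Fauck} by the formula \eqref{H}. It is monotone in its arguments, so cofinality is automatic, and one lemma about its orbits yields both (a) and (b).

Section~\ref{secBr} proves Prop.~\ref{spheres}. For $k\leq n-2$ we use Fauck's spheres. For $k\geq n-1$ he relies on the vanishing of a Floer differential, proved by a symmetry argument in \cite{Thesis}. We choose other exponents, for which there are too few generators to cancel.

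The appendix treats periodic Reeb flows. Arbitrary small non-degenerate perturbations suffice there, in place of perturbations by Morse functions on orbifolds.

\section{Symplectic Homology}\label{secSH}
\subsection{Setup}

Let $\widehat X$ be the completion of a Liouville domain $X$, with Liouville field $Y$. The complement of its skeleton is the symplectization of $\partial X$. A \emph{homogeneous Hamiltonian} is a smooth positive function $h$ on the symplectization with $Yh=h$, extended by $0$ over the skeleton. Such functions correspond to contact forms via $h\mapsto\lambda|_{\{h=1\}}$. With the convention $d\lambda(\cdot,X_H)=dH$, the flow of $h$ projects to the Reeb flow of this form, with the same time parameter.

Write $X=\{h\leq1\}$. A Hamiltonian $G$ is \emph{linear of slope $a$} if $G=ah+\mathrm{const}$ outside a compact set, where $a>0$ is not the period of a contractible Reeb orbit. We write $FC_\ast(G)$ and $FH_\ast(G)$ for its Floer complex and Floer homology. The differential lowers the action, and continuation maps are defined by homotopies whose slope decreases in $s$. The direct limit over the slopes $a<T$ is $SH^{<T}_\ast(X)$, and $SH_\ast(X)=SH^{<\infty}_\ast(X)$. In particular,
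\begin{equation}\label{sup}
\rk SH_k(X)=\sup_{T<\infty}\ \rk\big(SH_k^{<T}(X)\to SH_k(X)\big).
\end{equation}

For degenerate paths, $\mu_{CZ}$ is the Robbin-Salamon index \cite{RS}. It stays at bounded distance from the mean index, which is a continuous quasimorphism \cite{SZ,BG}. Thus there is a constant $c=c(n)$ with the following property, for paths in $Sp(2N)$, $N\leq n+1$, that start at the identity.
\begin{itemize}
\item[\textbf{(CZ)}] A small perturbation changes $\mu_{CZ}$ by at most $c$, and
\[|\mu_{CZ}(\Phi\Psi)-\mu_{CZ}(\Phi)-\mu_{CZ}(\Psi)|\leq c.\]
\end{itemize}

\subsection{Classical properties}

All domains in this subsection are graded or disjoint unions of graded ones.

\medskip\noindent
\textbf{(SH1) Morse-Bott spectral sequence} (\cite{Poz}; \cite[\S3]{Sei}; \cite[App.~B]{KvK}). Let $T\leq\infty$, and suppose that the contractible Reeb orbits of period less than $T$ form Morse-Bott families. Then the action filtration gives a spectral sequence converging to $SH^{<T}_\ast(X)$ with
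\[E^1_{0,j}=H^{n-j}(X),\qquad E^1_{L,j}=\bigoplus_{\cN\text{ of period }L}H_{j-\sigma(\cN)}(\cN)\quad(0<L<T).\]
Its differentials lower the degree $j$ by one and strictly lower $L$.

\medskip\noindent
\textbf{(SH2) No escape} (\cite[Lem.~7.2]{AS}; \cite{Rit}). Let $X_0=\{h\leq1\}$ be a Liouville subdomain of $\widehat X$. Suppose that $G_s=a_sh$ and $\lambda\circ J=dh$ near the fixed hypersurface $\partial X_0$, and that $\partial_sG_s\leq0$ outside $X_0$. Then a Floer trajectory $u$ of $G_s$ with both asymptotes in the interior of $X_0$ stays in $X_0$.

We recall the reason. Let $S$ be the part of the cylinder mapped beyond a regular level of $h$ slightly above $1$, and let $\nu$ be its outer normal. Since $G_s=\lambda(X_{G_s})$ on that level, Stokes' theorem gives
\[\int_S|\partial_su|^2=\int_{\partial S}\lambda(du-X_{G_s}\otimes dt)+\int_S\partial_sG_s\leq\int_{\partial S}\partial_\nu(h\circ u)\leq0,\]
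which forces $S=\emptyset$.

\medskip\noindent
\textbf{(SH3) Transfer} (\cite{Vit}; \cite[\S5]{CO}). Let $X_0=\{h\leq1\}$ be a Liouville subdomain in the interior of $X$. Let $F_a$ be a standard Hamiltonian of slope $a$ on $\widehat X_0$. By this we mean a small non-degenerate perturbation of a convex function of $h$ which is constant near the skeleton, with $F_a=ah$ on $\{h\geq\frac12\}$. For a sequence $a\to\infty$ there are linear Hamiltonians $G_a$ on $\widehat X$ such that
\begin{itemize}
\item $G_a=F_a$ on $\{h\leq2\}$, and the orbits outside $X_0$ have smaller action than those inside;
\item for large $a$, any given linear Hamiltonian lies below $G_a$ outside $X_0$.
\end{itemize}
(One follows $ah$ up to a very high level, continues by a constant, and finally becomes linear.) By (SH2), discarding the outer orbits is a chain map $FC_\ast(G_a)\to FC_\ast(F_a)$. This construction yields transfer maps $SH^{<T}_\ast(X)\to SH^{<T}_\ast(X_0)$ for $T\leq\infty$, compatible with increasing $T$. The map for $T=\infty$ is an isomorphism if $X_0$ and $X$ have the same completion.

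\medskip\noindent
\textbf{(SH4) Lagrangians} (\cite{Vit}; \cite[\S5]{Sei}). For a closed exact Lagrangian $Q\subset\widehat X$, the restriction $H^{n-j}(X)\to H^{n-j}(Q)$ factors through the natural map $H^{n-j}(X)\to SH_j(X)$.

\subsection{Asymptotically finitely generated contact structures}

Call a homogeneous Hamiltonian \emph{$(k,b)$-good} if its contractible Reeb orbits of period at most $1$ form Morse-Bott families of positive codimension, which carry a Morse function with at most $b$ critical points of degree $k$. The Hamiltonians of the forms $\alpha_l/\mathfrak a_l$ increase to $\infty$, and they do so uniformly on $\Sigma$ by compactness. Hence:
\begin{quote}
$\xi$ is strictly a.f.g.\ in degree $k$ with bound $b$ if and only if every homogeneous Hamiltonian lies below a $(k,b)$-good one.
\end{quote}

\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{bound}}}]
Write $X=\{h_0\leq1\}$ and fix $T$. Choose a $(k,b)$-good $h>Th_0$ and put $X_0=\{h\leq T\}\subset X$. By (SH3), the map $SH^{<T}_k(X)\to SH_k(X)\cong SH_k(X_0)$ factors through $SH_k^{<T}(X_0)$. The Reeb orbits on $\partial X_0$ of period less than $T$ are the orbits of $h$ of period less than $1$. So (SH1) and the Morse inequalities give $\rk SH_k^{<T}(X_0)\leq \rk H^{n-k}(X)+b$. Now apply \eqref{sup}.
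\end{proof}

\section{Connected sums and handle attaching}\label{secHandle}

Let $V$ and $W$ be as in Prop.~\ref{sum}, and put $X_0=V\sqcup W$ and $X=V\natural W\simeq V\vee W$. Both $W$ and $\partial W$ are simply connected, and $H^2(W;\Z)=0$. So the connected sum changes neither $\pi_1(V)$ nor $\pi_1(\partial V)$, and $c_1(TX)$ is pulled back from $V$. Thus $X$ is graded.

\subsection{The handle}

Choose homogeneous Hamiltonians $h_l$ on $\widehat X_0$ which increase to $\infty$ and are $(k,b)$-good for a fixed $b$. Choose one more, $h_\ast$, all of whose Reeb orbits are non-degenerate. Countably many submanifolds of positive codimension form a null set. So there are points $x_+\in\partial V$ and $x_-\in\partial W$ such that each $h=h_l$ and each $h=Th_\ast$, $T>0$, satisfies
\begin{equation}\label{free}
\text{no contractible Reeb orbit of $h$ of period at most $1$ passes through $x_\pm$.}
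\end{equation}

We attach Weinstein's $1$-handle \cite{Wei} at these points, working directly with completions. On $\R^2\times\CC^{n-1}$, with coordinates $(q,p,z)$, let
\[\lambda=2q\,dp+p\,dq+\lambda_{\CC},\qquad Y=2q\partial_q-p\partial_p+\tfrac12z\partial_z,\]
where $\lambda_{\CC}$ is the radial Liouville form and $z\partial_z$ the real Euler field. Put
\[g=(q^2+|z|^8)^{1/4},\qquad \rho=|p|\,g,\qquad \Omega_\delta=\{\rho<\delta\}.\]
Then $Yg=g$ and $Y\rho=0$. The set $\Omega_\delta$ is $Y$-invariant and star-shaped. It contains the \emph{wall} $\{p=0\}$ and the \emph{core} $\{g=0\}$.

The two halves $\Omega_\delta\cap\{\pm p>0\}$ are the symplectizations of the balls $\{p=\pm1,\ g<\delta\}$ with the contact forms $\pm dq+\lambda_{\CC}$. For small $\delta\leq\frac12$, Darboux's theorem identifies them with the symplectizations of small balls around $x_\pm$. With this gluing,
\[\widehat X=\widehat X_0\cup\Omega_\delta=\widehat X_0\sqcup\{p=0\}.\]
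The skeleton of $\widehat X$ is the union of the skeleton of $\widehat X_0$ and the core.

\subsection{Extensions over the handle}

Fix a smooth concave function $\chi$ with $\chi(t)=t$ on $[0,\frac12]$, $\chi'>0$ on $[0,2)$ and $\chi=1$ on $[2,\infty)$. The \emph{smoothed minimum} $M(u,v)=v\,\chi(u/v)$ is homogeneous of degree one and lies between $\frac12\min(u,v)$ and $\min(u,v)$. It equals $u$ for $v\geq2u$ and $v$ for $u\geq2v$. Its partial derivatives $M_u,M_v$ are non-negative, and $M_u=0$ only for $u\geq2v$. We set $M(\infty,v)=v$ and $M(u,0)=0$.

Let $h$ be a homogeneous Hamiltonian on $\widehat X_0$, and set $h=\infty$ on the wall. For a large constant $C$, define
\begin{equation}\label{H}
H=M(h,C\kappa)\ \text{ on }\Omega_\delta,\qquad H=h\ \text{ elsewhere.}
\end{equation}
We simply write $H=M(h,C\kappa)$. Here $\kappa$ is $g$ or one of its two modifications
\[\kappa_1=(1-\rho^2)\,g,\qquad \kappa_2=\Big(q^2+\big(|z|^2+\eta\,\psi(q^2)\psi(|z|^2)\big)^4\Big)^{1/4}.\]
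In the second, $\psi\geq0$ is a compactly supported function equal to $1$ near $0$, and $\eta>0$ is small and fixed. The function $\kappa_1$ is homogeneous and will give part (a). The function $\kappa_2$ is smooth, has a positive minimum and equals $g$ for large $g$. It will give part (b). In all three cases $\kappa\geq g/2$.

The function $|p|h$ is $Y$-invariant, so $A^{-1}\leq|p|h\leq A$ on $\Omega_\delta\setminus\{p=0\}$ for some $A$. It follows that $H=C\kappa$ near the wall, and that
\[H=h\quad\text{outside}\quad U_C:=\{\rho\leq4A/C\}.\]
Hence $H$ is smooth wherever it is positive, and we study its flow only there. It is also proper. Indeed, $h$ is proper on $\widehat X_0$, and a subset of $\Omega_\delta$ on which $g$ is bounded is relatively compact in $\widehat X$: its part with $|p|$ small lies in a compact subset of $\Omega_\delta$, and $h$ is bounded on the rest. In particular, $M(h,Cg)$ and $M(h,C\kappa_1)$ are homogeneous Hamiltonians on $\widehat X$.

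\subsection{Closed orbits}

Let $Z=q\partial_q-p\partial_p$. Along the flow of any Hamiltonian $H$ we have $\dot q=-H_p$ and $\dot p=H_q$, hence
\begin{equation}\label{lyap}
\tfrac{d}{dt}(qp)=ZH.
\end{equation}
Direct computation gives
\[Z\kappa_1=(1-3\rho^2)\frac{q^2}{2g^3}+2p^2g^3,\qquad Z(\kappa_2^4)=2q^2\big(1+O(\eta)\big).\]
So $Z\kappa_1\geq0$ with equality only on $\{q=p=0\}$, and $Z\kappa_2\geq0$ with equality only on $\{q=0\}$.

\begin{lemma}\label{orbits}
Let $h$ satisfy \eqref{free}, let $\kappa\in\{\kappa_1,\kappa_2\}$, and let $C$ be sufficiently large. Then $H=M(h,C\kappa)$ agrees with $h$ near all contractible closed orbits of $h$ of period at most $1$. Every other contractible closed orbit of $H$ of period at most $1$ lies in $\{Z\kappa=0,\ h\geq2C\kappa\}$. On this set $H$ and $C\kappa$ agree to infinite order.
\end{lemma}

\begin{proof}
The contractible Reeb orbits of period at most $1$ fill a compact set which misses $x_\pm$. For large $C$ its symplectization misses $U_C$. This is the first claim, and the last one is clear from the definition of $M$.

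As $Y$ and $Z$ commute, the function $Zh/h$ is $Y$-invariant. It equals $1$ over $x_\pm$, because $Z=Y$ on the core. So there is an $\veps<\delta$, independent of $C$, with $Zh>0$ on $\Omega_\veps\setminus\{p=0\}$. On $\Omega_\veps$ we get
\[ZH=M_u\,Zh+C\,M_v\,Z\kappa\geq0,\]
where the first term is absent near the wall. By \eqref{lyap}, $ZH$ vanishes along any closed orbit contained in $\Omega_\veps$. This gives $M_u=0$, and hence $h\geq2C\kappa$, $M_v=1$ and $Z\kappa=0$.

A closed orbit which misses $U_C$ is an orbit of $h$. It remains to exclude contractible closed orbits $\gamma_C$ of period at most $1$ which meet $U_C$ and leave $\Omega_\veps$. Suppose that they exist for a sequence $C\to\infty$.

Consider those arcs of $\gamma_C\setminus U_C$ that leave $\Omega_\veps$. Each projects to a Reeb trajectory of $h$ in $\partial V$ or in $\partial W$. This trajectory leaves a fixed ball around the corresponding point $x_\pm$, and both its ends tend to that point. The durations of these arcs are therefore bounded below, and they add up to at most $1$. Along a subsequence, the number of arcs is constant and they converge to closed Reeb orbits through $x_+$ or $x_-$. The second case is impossible by \eqref{free}, as $\partial W$ is simply connected. So the limits concatenate to a closed Reeb orbit $\gamma$ through $x_+$ of period at most $1$.

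The rest of $\gamma_C$ lies in the contractible, $Y$-invariant set $\Omega_\veps$. Hence $\gamma$ is freely homotopic to $\gamma_C$ in $\widehat X$ for large $C$. Since $\pi_1(\partial V)\to\pi_1(\widehat X)$ is injective, $\gamma$ is contractible in $\partial V$. This contradicts \eqref{free}.
\end{proof}

\subsection{Connected sums and Symplectic Homology}

\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{sum}(a)}}]
Take $H=M(h_l,C\kappa_1)$ with $C$ large. By Lem.~\ref{orbits}, its contractible orbits of period at most $1$ are those of $h_l$, with unchanged degrees, and orbits in $\{q=p=0\}$. Near the latter,
\[H=C\Big(|z|^2+\frac{q^2}{4|z|^6}-|z|^6p^2\Big)+O\big(|(q,p)|^4\big).\]
The linearized flow is thus hyperbolic in $(q,p)$ and is the rotation $e^{2iCt}$ in $z$. So the new Reeb orbits form Morse-Bott spheres $S^{2n-3}$ of period $j\pi/C$, $j\geq1$, with $\mu_{CZ}=2j(n-1)$. The minimum and maximum of a height function on the $j$-th sphere have degrees
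\[(2j-1)(n-1)+1\qquad\text{and}\qquad(2j+1)(n-1).\]
All these numbers are distinct, so $H$ is $(k,b+1)$-good.

Fix one Hamiltonian $H_1=M(h_1,C_1\kappa_1)$ of this kind and any $R>0$. If $h_l\geq Rh_1$ and $C\geq RC_1$, then $H\geq RH_1$, because $M$ is monotone and homogeneous. So every homogeneous Hamiltonian on $\widehat X$ lies below a $(k,b+1)$-good one.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{sum}(b)}}]
Since $\rk H^{n-k}(X)\leq\rk H^{n-k}(X_0)$, it suffices to show that $\rk SH_k(X)\geq\rk SH_k(X_0)$. We may assume $X_0=\{h_\ast\leq1\}$. Fix $T$ which is not a period of $h_\ast$, and take $C\notin\pi\Z$ large. As $\kappa_2$ has a positive minimum, $M(Th_\ast,C\kappa_2)=Th_\ast$ on $\{h_\ast\leq2\}$. So we obtain a smooth Hamiltonian
\[G=F_T\ \text{ on }X_0,\qquad G=M(Th_\ast,C\kappa_2)\ \text{ on }\widehat X\setminus X_0 .\]
Outside a compact set, $G$ equals the homogeneous Hamiltonian $M(Th_\ast,Cg)$. We take a large sublevel set of the latter as the domain $X$.

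\emph{Step 1: the orbits outside $X_0$ have large degree.} Since $Th_\ast$ has no $1$-periodic orbits, Lem.~\ref{orbits} shows that the contractible $1$-periodic orbits of $G$ outside $X_0$ are orbits of $C\kappa_2$ in $\{q=0\}$. There $p$ is constant, and $z$ rotates with angular speed
\[\theta=2C\big(1+\eta\psi'(|z|^2)\big)\geq C.\]
For large $|z|$ we have $\theta=2C\notin2\pi\Z$. So these orbits form a compact set, and $G$ is linear.

As $\kappa_2$ depends only on $q^2$ and $|z|^2$, the linearized flow along such an orbit is the rotation $e^{i\theta t}$ of $\CC^{n-1}$ composed with a shear $\mathrm{id}+tB$, $B^2=0$. The index of a shear is at most $n$ in absolute value. By (CZ), the orbit has index at least $(n-1)C/\pi$ minus a constant depending only on $n$. We perturb $G$ slightly near these orbits to make it non-degenerate. For large $C$, all generators outside $X_0$ then have degree greater than $k+1$.

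\emph{Step 2: comparison.} In degrees at most $k+1$, the complexes $FC_\ast(G)$ and $FC_\ast(F_T)$ have the same generators. By (SH2) they have the same differential there. Hence $FH_k(G)=FH_k(F_T)$.

Let $G_a$ be the Hamiltonians of (SH3), with $a$ so large that $G\leq G_a$ outside $X_0$. A monotone convex interpolation between $G$ and $G_a$ satisfies the assumptions of (SH2). So continuation trajectories between orbits in $X_0$ stay in $X_0$, and the composition
\[FH_k(F_T)=FH_k(G)\longrightarrow FH_k(G_a)\longrightarrow FH_k(F_a)\]
is the continuation map of $\widehat X_0$. A class in $FH_k(G)$ which vanishes in $SH_k(X)$ vanishes in some $FH_k(G_a)$. It then vanishes in $FH_k(F_a)$, and so in $SH_k(X_0)$. Therefore
\[\rk SH_k(X)\geq\rk\big(FH_k(F_T)\to SH_k(X_0)\big).\]
Letting $T\to\infty$ and using \eqref{sup} finishes the proof.
\end{proof}

\section{Brieskorn manifolds}\label{secBr}
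\subsection{General facts}

We use the following classical facts; see \cite{Brie} and the survey \cite{KvK}. For integers $a_j\geq2$, the Brieskorn manifold $\Sigma(a_0,\dots,a_n)$ is the link of the singularity $\sum z_j^{a_j}=0$. It is exactly filled by the Milnor fibre $W$. This domain is homotopy equivalent to a wedge of $n$-spheres, and $H_n(W)$ is spanned by Lagrangian vanishing spheres.

Call an exponent \emph{isolated} if it is coprime to all others. For $n\geq3$, Brieskorn's criterion shows that $\Sigma(a)$ is a homotopy sphere in each of two cases:
\begin{itemize}
\item two exponents are isolated;
\item one exponent is isolated, exactly three are even, and these three have pairwise greatest common divisor $2$ and are coprime to the rest.
\end{itemize}

There is a contact form with Reeb flow $z_j\mapsto e^{2\pi it/a_j}z_j$. Its periods are the positive integers $L$ divisible by at least two exponents. The orbits of period $L$ form the Morse-Bott manifold $\cN^L=\Sigma(a_j:a_j\mid L)$, and their index is $\sum_j(\lfloor L/a_j\rfloor+\lceil L/a_j\rceil)-2L$ (see \cite[formula (4)]{Ueb}). Equivalently,
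\begin{equation}\label{sigma}
\sigma(\cN^L)=2\sum_{j=0}^n\Big\lceil\frac L{a_j}\Big\rceil-2L-(n-1).
\end{equation}
Write $r(L,j)=\rk H_{j-\sigma(\cN^L)}(\cN^L)$ for the number of classes of period $L>0$ and degree $j$.

\begin{lemma}\label{count}
For every period $L$,
\[e_k(W)\ \geq\ r(L,k)-\sum_{0<L'<L}r(L',k-1)-\sum_{L'>L}r(L',k+1).\]
\end{lemma}

\begin{proof}
Every non-zero class in $H^\ast(W)$ restricts non-trivially to some vanishing sphere. So $H^{n-\ast}(W)\to SH_\ast(W)$ is injective by (SH4); this is a standard argument (cf.\ \cite{Ziv}). Hence no differential in (SH1) hits the column $L=0$, and $e_k(W)=\sum_{L>0}\rk E^\infty_{L,k}$. The two sums in the statement bound the total ranks of the differentials leaving and entering the position $(L,k)$.
\end{proof}

\subsection{Spheres with positive excess}

\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{spheres}}}]
In each of the three cases below, the unspecified exponents are distinct primes, large in terms of $k$ and $n$. Then $\Sigma(a)$ is a homotopy sphere and $\sum1/a_j\neq1$. By Lem.~\ref{brstrict} it is strictly a.f.g.\ in degree $k$. It remains to find an $L$ for which the bound of Lem.~\ref{count} is positive.

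\medskip\noindent
\underline{If $k\leq n-2$}, take $a=(2,3,a_2,\dots,a_n)$ as in \cite{Fauck}, with $a_2<\dots<a_n$ and $\sum_{j\geq2}1/a_j\leq\frac1{12}$. The periods below $a_2$ are the numbers $L=6i$. For these, $\cN^L$ is a circle, whose two classes have degrees $n-1-2i$ and $n-2i$. For $L\geq a_2$, formula \eqref{sigma} bounds all degrees by $3n+2-L/6$, which is less than $k-1$. So one of the circles has a class of degree $k$, all classes of smaller period have larger degree, and all classes of larger period have smaller degree. Thus $e_k(W)\geq1$.

\medskip
In the remaining cases $a_0=a_1=2$, and \eqref{sigma} gives
\begin{equation}\label{sigma2}
\sigma(\cN^L)\geq n-1+2\sum_{j\geq2}\Big(\Big\lceil\frac L{a_j}\Big\rceil-1\Big),\quad\text{with equality for even $L$.}
\end{equation}
The manifold $\Sigma(2,2)$ is a pair of circles. The manifold $\Sigma(2,2,d)$ is a lens space with fundamental group $\Z_d$. Its $\Z_2$-Betti numbers are $1,0,0,1$ for odd $d$ and $1,1,1,1$ for even $d$.

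\medskip\noindent
\underline{If $k=n\pm1$}, take $a=(2,2,2,3,a_4,\dots,a_n)$. The smallest period is $L=2$, with one class in each of the degrees $n-1,\dots,n+2$. All other periods are at least $4$, so their classes have degree at least $n+3$ by \eqref{sigma2}. Thus $e_k(W)\geq1$.

\medskip\noindent
\underline{Otherwise}, $k=(n-1+2i)-1$ or $k=(n-1+2i)+2$ for some $i\geq1$. Take
\[a=(2,2,5,5i+1,a_4,\dots,a_n).\]
The periods up to $5i+5$ are exactly the even numbers. From \eqref{sigma2} we read off the degrees of the classes of each period. In all rows but the last, only even $L$ occur.
\begin{center}
\begin{tabular}{c|c|c}
period $L$ & $\cN^L$ & degrees minus $(n-1+2i)$\\\hline
$L<5i-5$ & $\Sigma(2,2)$ or $\Sigma(2,2,5)$ & $\leq-3$\\
$L=5i-5$ & $\Sigma(2,2,5)$ & $-4,\,-1$\\
$5i-5<L<5i$ & $\Sigma(2,2)$ & $-2,\,-2,\,-1,\,-1$\\
$L=5i$ & $\Sigma(2,2,5)$ & $-2,\,1$\\
$L=5i+1$ & $\Sigma(2,2,5i+1)$ & $0,\,1,\,2,\,3$\\
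$5i+1<L<5i+5$ & $\Sigma(2,2)$ & $2,\,2,\,3,\,3$\\
$L=5i+5$ & $\Sigma(2,2,5)$ & $2,\,5$\\
$L>5i+5$ & & $\geq4$
\end{tabular}
\end{center}
For the relative degree $-1$, let $L$ be the smallest even number in the third row. It has two classes of this degree. There is no class of degree $-2$ with smaller period, and at most one class of degree $0$.

For the relative degree $2$, let $L$ be the largest even number in the sixth row. It has two classes of this degree. There is no class of degree $3$ with larger period. There is only one class of degree $1$, because only one of $5i$ and $5i+1$ is even.

In both cases Lem.~\ref{count} gives $e_k(W)\geq2-1=1$.
\end{proof}

\appendix
\section{Periodic Reeb flows}

Non-degenerate contact forms are $C^\infty$-dense. A non-degenerate orbit is a Morse-Bott circle, and it contributes one critical point in each of the degrees $\mu_{CZ}$ and $\mu_{CZ}+1$.

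\begin{proof}[\textnormal{\textbf{Proof of Lemma \ref{strict}}}]
There is nothing to prove unless one of the families in the definition is all of $\Sigma$. In that case some homogeneous Hamiltonian $h$ has a Reeb flow with $\varphi^\tau=\mathrm{id}$, and its $\tau$-periodic orbits are contractible.

Every contractible closed orbit of $h$ consists of a contractible one with period in $(0,\tau]$, followed by a number of full turns. By compactness, the former have bounded indices. The linearized flow over a full turn is a loop, so each turn adds the same integer to the index. Hence the indices of all contractible orbits are bounded from one side. Choose an integer $k$ at distance more than $c+1$ from all of them.

Given $T$, let $h'\geq h/2$ be non-degenerate and sufficiently $C^\infty$-close to $h$. By the Arzel\`a-Ascoli theorem, each contractible orbit of $h'$ with period at most $T$ is close to a contractible orbit of $h$. By (CZ), it does not contribute in degree $k$. So $Th'$ is $(k,0)$-good. As $T$ is arbitrary, $\xi$ is strictly a.f.g.\ in degree $k$.
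\end{proof}

\begin{lemma}\label{brstrict}
If $\sum1/a_j\neq1$, then $\Sigma(a)$ is strictly a.f.g.\ in every degree.
\end{lemma}

\begin{proof}
The bundle $\xi\oplus\CC^2\cong T\CC^{n+1}|_{\Sigma(a)}$ is trivial. So for any contact form, the Reeb trajectory of duration $t$ starting at $x$ has an index $\mu(x,t)$, which equals $\mu_{CZ}$ if the trajectory is closed. By (CZ),
\[|\mu(x,s+t)-\mu(x,s)-\mu(\varphi^s(x),t)|\leq c .\]
For the periodic form and a common multiple $T$ of the exponents, $\mu(x,T)=2T(\sum1/a_j-1)$ for all $x$. Let $\pm$ be the sign of this number, and choose $T$ such that its absolute value is at least $2c+1$.

A sufficiently close non-degenerate form still satisfies $\pm\mu(x,T)\geq c+1$ for all $x$. For this form we get $\pm\mu(x,t)\geq t/T-\mathrm{const}$. So the closed orbits contributing in a given degree $k$ have bounded period, and their number $b$ is finite. All positive multiples of the corresponding homogeneous Hamiltonian are then $(k,b)$-good.
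\end{proof}

\end{document}
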